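\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Hb}{\overline H{}^{(1)}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\Sp}{\operatorname{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Averages of closed forms and the $\ell^1$-homology\\ of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the reduced $\ell^1$-homology of a finitely generated
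torsion-free nilpotent group embeds into its ordinary homology. In analytic
terms, averages are the only obstruction to approximating a closed integrable
form on a simply connected nilpotent Lie group by differentials of compactly
supported forms. Pansu and Tripaldi showed that this obstruction vanishes below
the top degree on abelian and Heisenberg groups. We show that it does not
vanish in general. We compute it in degrees at most three for all complex
nilpotent groups, and in all degrees for the complex Heisenberg groups. For
unitriangular groups over the integers of a number field, the dimension of the
second reduced $\ell^1$-homology counts the complex places.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main results}

Let $\Gamma$ be a group which has a finite $K(\Gamma,1)$-complex. The
absolutely summable cellular chains on the universal cover form a complex of
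Banach spaces. The quotient of its $k$-cycles by the closure of its boundaries
is the \emph{reduced $\ell^1$-homology} $\Hb_k(\Gamma)$. For $k\ge1$, it
vanishes exactly when every summable $k$-cycle is a limit of finitely
supported cycles. We use complex coefficients throughout; real coefficients
give spaces of the same dimensions. Summation over $\Gamma$-orbits defines a
linear map
\[
 \Sigma:\ \Hb_k(\Gamma)\longrightarrow H_k(\Gamma,\C).
\]
This paper studies these spaces for nilpotent groups. Our first result is:

\begin{theorem}\label{thmA}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group. Then
$\Sigma$ is injective in every degree. In particular, $\Hb_k(\Gamma)$ is
finite dimensional.
\end{theorem}

There are several reasons to expect that these spaces are simply zero for
$k\geq1$. For $1<p<\infty$, the reduced $\ell^p$-cohomology of a group with
infinite centre vanishes, see \cite[\S8]{Gromov}. Gersten asked whether
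reduced $\ell^1$-homology always vanishes in positive degrees, and Mineyev
\cite{Mineyev} proved that it does for combable groups and for fundamental
groups of closed $3$-manifolds.

The same issue arises in analysis. A closed integrable form $\varphi$ on a
nilpotent Lie group has \emph{averages} $\int\varphi\wedge\omega$, where
$\omega$ runs through the closed left-invariant forms of complementary degree.
These numbers occur as obstructions in the work of Baldi, Franchi and Pansu
\cite{BFP} on $L^1$-Poincar\'e inequalities. Pansu and Tripaldi \cite{PT}
proved that they vanish on abelian and on Heisenberg groups, unless $\varphi$
has top degree. For general nilpotent groups this leaves two questions. Do the
averages always vanish? If not, are they the only obstruction to approximating
$\varphi$ by differentials of compactly supported forms? To our knowledge both
have remained open. The Lie group version of Theorem~\ref{thmA} answers the
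second question affirmatively, see Corollary~\ref{corforms}. The answer to the
first is negative.

To state this precisely, we attach to a complex nilpotent Lie algebra $\h$ the
spaces
\begin{equation}\label{Qdef}
 Q^k(\h):=H^k(\h)\big/\,H^1(\h)\cdot H^{k-1}(\h),
\end{equation}
where $H^*(\h)$ is the Lie algebra cohomology ring over $\C$.

\begin{theorem}\label{thmB}
Let $\Gamma$ be a lattice in a simply connected complex nilpotent Lie group
with complex Lie algebra $\h$. Then, for every $k\ge1$,
\[
 \dim\Hb_k(\Gamma)\ \ge\ 2\dim Q^k(\h),
\]
and equality holds for $k\le3$.
\end{theorem}

Write $\UT_n(R)$ for the group of upper unitriangular $n\times n$-matrices
over a ring $R$. The smallest non-zero case of Theorem~\ref{thmB} is
$\UT_3(\Z[i])$, the fundamental group of the Iwasawa manifold. Its second
reduced $\ell^1$-homology has dimension four. This example belongs to each of
the following two families.

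\begin{theorem}\label{thmC}
Let $\Gamma$ be a lattice in the complex Heisenberg group of complex dimension
$2m+1$, $m\ge1$. Then $\Hb_k(\Gamma)=0$ for $k\ne0,\,m+1$, and
\[
 \dim\Hb_{m+1}(\Gamma)=2\binom{2m}{m}-2\binom{2m}{m-2}.
\]
\end{theorem}

\begin{theorem}\label{thmD}
Let $\mathcal O_K$ be the ring of integers of a number field $K$ with $r_2$
complex places, and let $n\ge2$. Then
\[
 \dim\Hb_2\big(\UT_n(\mathcal O_K)\big)=4(n-2)\,r_2 .
\]
\end{theorem}

Thus non-vanishing occurs in every degree $k\geq2$, already for groups of
nilpotency class two. We do not obtain a formula for the image of $\Sigma$
which covers all nilpotent groups and all degrees. In that generality we prove
the upper and lower bounds of Sections~\ref{secvan} and~\ref{secheat}.

\subsection{The method and further results}

We replace $\Gamma$ by its Malcev hull, the simply connected nilpotent Lie
group $G$ which contains $\Gamma$ as a lattice. The summable chains are then
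replaced by the Koszul complex of the Lie algebra $\g$ of $G$, with
coefficients in integrable functions on $G$. This complex makes sense whether
or not $G$ has a lattice. We denote its reduced homology by $\Hb_k(G)$.
Integration of the coefficients defines the \emph{average}
\[
 \av:\ \Hb_k(G)\longrightarrow H_k(\g_\C),
\]
whose image we call $\A_k(G)$. These notions are set up in
Section~\ref{secpre}. In Section~\ref{secaction} we prove:

\begin{theorem}\label{thmE}
Let $G$ be a simply connected nilpotent Lie group. Then the left translations
of $G$ act trivially on $\Hb_k(G)$, and $\av$ is injective.
\end{theorem}

A non-central left translation moves points by unbounded distances, so the
obvious homotopy to the identity is of no use. We ascend the upper central
series instead. After a cycle has been spread out along one term of the series,
an element $x$ of the next term acts on it almost as the matrix $\Ad x$ does.
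It follows that $x$ acts unipotently on reduced homology. Since it also acts
isometrically, it acts trivially.

Section~\ref{secvan} contains restrictions on $\A_k(G)$. One of them extends
the vanishing theorem of Pansu and Tripaldi to all positively graded groups.

\begin{proposition}\label{proplow}
Suppose that $\g$ is graded by positive integers. Let $k\ge1$, and let $w$ be
the lowest weight which occurs in $H^k(\g_\C)$. Then the classes of weight $w$
annihilate $\A_k(G)$. In particular, if $H^k(\g_\C)$ has only one weight, then
$\Hb_k(G)=0$.
\end{proposition}

In Section~\ref{secheat} we construct integrable cycles from the heat kernel of
a sub-Laplacian $\Delta$. The input is an algebraic identity which expresses
$\Delta\otimes e$, up to a cycle, by operators of higher order. In
Section~\ref{seccomplex} we find such identities on complex groups. They exist
because $\Delta$ is a sum of products of holomorphic and antiholomorphic vector
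fields, and these two kinds of fields commute.

\subsection{Applications to differential forms}

Let $G$ be a simply connected nilpotent Lie group of dimension $n$, equipped
with a left-invariant metric. We call a form closed if it is closed in the
sense of distributions.

\begin{corollary}\label{corforms}
Let $0\le k\le n$. The following hold:
\begin{itemize}
\item[i)] A closed integrable $(n-k)$-form $\varphi$ on $G$ is an $L^1$-limit
of differentials of smooth compactly supported forms if and only if
$\int\varphi\wedge\omega=0$ for all closed left-invariant $k$-forms $\omega$.
\item[ii)] Every closed bounded $k$-form on $G$ is the sum of a closed
left-invariant form and an element of the weak-$*$ closure of the
differentials of smooth compactly supported forms.
\item[iii)] On $\UT_3(\C)$ there is a smooth closed integrable $4$-form with a
non-zero average. It is not an $L^1$-limit of compactly supported closed forms.
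\end{itemize}
\end{corollary}

The complex $L^2$-theory plays no part in our arguments, and neither does
Rumin's complex \cite{Rumin}, on which \cite{BFP,PT} are based. We do use
Rumin's idea of correcting a form by inverting the algebraic part of the
differential, in the proofs of Proposition~\ref{proplow} and
Lemma~\ref{lemE}. The rigidity which underlies our cycles is akin to the
rigidity of contact maps of the complex Heisenberg group found by Reimann and
Ricci \cite{RR}.

\section{Prerequisites on integrable chains}\label{secpre}

Throughout, $G$ is a simply connected nilpotent Lie group of dimension $n$,
with a fixed Haar measure. We regard the enveloping algebra $U$ of $\g_\C$ as
the algebra of left-invariant differential operators, so that
$Xf(g)=\frac{d}{dt}f(g\exp tX)|_{t=0}$ for $X\in\g$. We write $I$ for the
augmentation ideal of $U$.

\subsection{The chain complex}

Let $\W$ be the Fr\'echet space of smooth functions $f$ on $G$ for which all
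the seminorms $\|Df\|_1$, $D\in U$, are finite. The compactly supported
functions are dense in $\W$. To see this, multiply by cut-off functions
obtained from indicator functions of large balls by right convolution with a
fixed bump function. In particular, $\int Df=0$ for $f\in\W$ and $D\in I$.

We put
\[
 C_k:=\W\otimes\Lambda^k\g_\C .
\]
A chain pairs with a bounded $k$-form $\alpha$ by
$\langle f\otimes e,\alpha\rangle=\int f\,\alpha(e)$. The boundary operator
$\partial$ is the formal adjoint of the exterior derivative $d$.

To write it down, let $d_0$ be the restriction of $d$ to the left-invariant
forms $\Lambda\g_\C^*$, and let $\partial_0$ be its transpose on
$\Lambda\g_\C$. For $\xi\in\g_\C^*$, let $\iota_\xi$ be the transpose of
$\sigma\mapsto\xi\wedge\sigma$. If $(X_i)$ is a basis of $\g_\C$ with dual
basis $(\xi^i)$, then integration by parts gives
\begin{equation}\label{bdry}
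 \partial(f\otimes e)=f\otimes\partial_0e-\sum_iX_if\otimes\iota_{\xi^i}e .
\end{equation}
We define $\Hb_k(G)$ as the space of cycles in $C_k$ modulo the closure of
$\partial C_{k+1}$. It is a Hausdorff locally convex space. By \eqref{bdry},
\[
 \av(f\otimes e):=\Big(\int f\Big)\,e
\]
is a continuous chain map to $(\Lambda\g_\C,\partial_0)$. It induces the map
$\av$ of the introduction. For a left-invariant form $\omega$, we have
$\langle c,\omega\rangle=\omega(\av c)$.

Contraction with the invariant volume form identifies $C_k$ with
$\W\otimes\Lambda^{n-k}\g_\C^*$. Up to signs, it turns $\partial$ into $d$ and
the above pairing into $\int\varphi\wedge\alpha$.

For $x\in G$, put $\lambda(x)f(g)=f(x^{-1}g)$ and $\rho(x)f(g)=f(gx)$. We shall
use the following facts.

\begin{itemize}
\item[{\bf C1:}] The operators $\lambda(x)$, acting on the coefficients, form a
continuous action of $G$ on $C_*$ by chain maps. They preserve all the defining
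seminorms.

\item[{\bf C2:}] For $X\in\g_\C$ and $c\in C_k$, we have
\begin{equation}\label{cartan}
 \partial(X\wedge c)+X\wedge\partial c=-(X\otimes1+1\otimes\ad X)\,c .
\end{equation}

\item[{\bf C3:}] The operators $R(x):=\rho(x)\otimes\Ad x$ are continuous chain
maps which act trivially on $\Hb_k(G)$.

\item[{\bf C4:}] Every bounded closed $k$-form annihilates the closure of
$\partial C_{k+1}$.
\end{itemize}

Statement C1 holds because $\lambda(x)$ commutes with $U$. Statement C2 is the
adjoint of Cartan's formula for the Lie derivative. The operator $R(x)$ is the
push-forward under right translation by $x^{-1}$, hence a chain map. For a
cycle $z$ and $X\in\g$, formula \eqref{cartan} gives
\[
 R(\exp X)z-z=-\partial\int_0^1X\wedge R(\exp tX)z\,dt ,
\]
which proves C3. Finally, C4 follows from the density of compactly supported
chains.

\subsection{Passage to lattices}

Every finitely generated torsion-free nilpotent group $\Gamma$ is a cocompact
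lattice in its Malcev hull $G$, see \cite[Chapter~II]{Rag}. The manifold
$M=\Gamma\backslash G$ is a $K(\Gamma,1)$. By Nomizu's theorem \cite{Nomizu},
the inclusion of the invariant forms induces an isomorphism
$H^*(\g_\C)\cong H^*(M,\C)$. The next statement is a standard form of de Rham's
theorem.

\begin{lemma}\label{lemlattice}
There are isomorphisms $\Hb_k(\Gamma)\cong\Hb_k(G)$ and
$H_k(\Gamma,\C)\cong H_k(\g_\C)$ under which $\Sigma$ corresponds to $\av$.
\end{lemma}

\begin{proof}
Triangulate $M$, and let $B$ be a Banach $\Gamma$-module. Consider the
\v Cech--de Rham double complex of the covering by open stars. It gives a
homotopy equivalence between the smooth forms with values in the flat bundle
defined by $B$ and the simplicial cochains with coefficients in $B$.
Poincar\'e duality gives a further homotopy equivalence with the simplicial
chains in complementary degrees. These maps and homotopies are continuous and
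natural in $B$.

For $B=\ell^1(\Gamma)$, the simplicial chains are the summable chains on the
universal cover. By the local Sobolev inequalities, the smooth forms are the
elements of $\W\otimes\Lambda\g_\C^*$. This gives the first isomorphism.

Now apply naturality to the summation map $\ell^1(\Gamma)\to\C$. On chains it
induces $\Sigma$. On forms it induces the periodization from $G$ to $M$.
Periodization followed by integration of the coefficients over $M$ is $\av$.
Integration over $M$ is a chain map which is a non-zero multiple of the
identity on invariant forms. By Nomizu's theorem, it induces an isomorphism on
cohomology.
\end{proof}

\subsection{The heat kernel}

Let $X_1,\dots,X_r$ generate the real Lie algebra $\g$. The operator
$\Delta=\sum X_j^2$ is called a \emph{sub-Laplacian}. Its heat kernel $p_t$,
$t>0$, is a smooth probability density with $\frac{d}{dt}p_t=\Delta p_t$. By
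integrating the Gaussian estimates of \cite[Theorem~IV.4.2]{VSC}, one has
\[
 \|X_{j_1}\cdots X_{j_l}\,p_t\|_1\le c_l\,t^{-l/2}\qquad(t>0).
\]
The ideal $I^l$ is spanned by the monomials of length at least $l$ in the
$X_j$. We therefore have:

\begin{itemize}
\item[{\bf HK:}] The functions $p_t$ lie in $\W$. For $D\in I^l$, there is a
constant $c_D$ such that $\|Dp_t\|_1\le c_D\,t^{-l/2}$ for all $t\ge1$.
\end{itemize}

\section{The action of $G$ on reduced homology}\label{secaction}

This section contains the proofs of Theorems~\ref{thmE} and~\ref{thmA}. Let $N$
be a closed connected normal subgroup of $G$. For $\phi\in L^1(N)$, we write
$\lambda(\phi)=\int_N\phi(u)\lambda(u)\,du$. For $x\in G$, let
\[
 \kappa(x):=\lambda(x)\rho(x),\qquad \kappa(x)f(g)=f(x^{-1}gx).
\]
Since $G$ is nilpotent, conjugation by $x$ preserves the Haar measures of $G$
and of $N$.

\begin{lemma}\label{lemreiter}
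Let $x\in G$. There is a sequence of probability densities $\phi_i$ on $N$
with the following properties:
\begin{itemize}
\item[i)] If $f\in\W$ satisfies $\int_Nf(ug)\,du=0$ for almost all $g$, then
$\lambda(\phi_i)f\to0$ in $\W$.
\item[ii)] If $x$ is central modulo $N$, then
$(\kappa(x)-1)\lambda(\phi_i)f\to0$ in $\W$, for every $f\in\W$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\phi^x(u)=\phi(x^{-1}ux)$. The right translations and the map
$\phi\mapsto\phi^x$ define an isometric action of a semi-direct product
$N\rtimes\Z$ on $L^1(N)$, which preserves the probability densities. This group
is solvable, hence amenable. By Reiter's condition \cite{Reiter}, it carries a
sequence of asymptotically left-invariant probability densities. Averaging the
orbit of one density on $N$ against this sequence, we obtain $\phi_i$ such that
\begin{equation}\label{reiter}
 \|\phi_i*\delta_u-\phi_i\|_1\to0\quad(u\in N),\qquad
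 \|\phi_i^x-\phi_i\|_1\to0 .
\end{equation}

Let $L\subset L^1(G)$ be the closed span of the functions $(\lambda(u)-1)f'$,
where $u\in N$ and $f'\in L^1(G)$. The operators $\lambda(\phi_i)$ are
contractions, and by \eqref{reiter} they tend to zero strongly on $L$. The
annihilator of $L$ consists of the bounded $N$-invariant functions. Hence a
function $f$ as in i) lies in $L$. Since $L$ is closed and stable under right
translations, it also contains $Df$, for all $D\in U$. As $D$ commutes with
$\lambda(\phi_i)$, this proves i).

If $x$ is central modulo $N$, then $x^{-1}gx\in Ng$ for all $g$. Thus
$\kappa(x)f-f$ satisfies the hypothesis of i). Now ii) follows from
\eqref{reiter} and the identity
\[
 (\kappa(x)-1)\lambda(\phi_i)f
 =\lambda(\phi_i^x-\phi_i)\,\kappa(x)f
  +\lambda(\phi_i)\big(\kappa(x)f-f\big). \qedhere
\]
\end{proof}

\begin{lemma}\label{lemstep}
Suppose that $\lambda(N)$ acts trivially on $\Hb_k(G)$, and that $x$ is central
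modulo $N$. Then $\lambda(x)$ acts trivially on $\Hb_k(G)$.
\end{lemma}

\begin{proof}
Let $a$ be the unipotent operator induced by $\Ad x$ on $\Lambda^k\g_\C$, and
choose $l$ with $(a-1)^l=0$. Consider the chain map
\[
 T:=\lambda(x)R(x)=\kappa(x)\otimes a .
\]
By C3, it acts on $\Hb_k(G)$ in the same way as $\lambda(x)$. The two summands
in
\[
 T-1=(\kappa(x)-1)\otimes a+1\otimes(a-1)
\]
commute. By the binomial formula, there is a continuous operator $S$ on $C_k$
such that
\begin{equation}\label{factor}
 (T-1)^l=S\circ\big((\kappa(x)-1)\otimes1\big).
\end{equation}

Let $z\in C_k$ be a cycle, and put $z_i=\lambda(\phi_i)z$, with $\phi_i$ as in
Lemma~\ref{lemreiter}. By the assumption on $N$, the cycles $z_i$ all represent
the class $[z]$. By \eqref{factor} and Lemma~\ref{lemreiter}\,ii), the cycles
$(T-1)^lz_i$ tend to zero. Since $\Hb_k(G)$ is Hausdorff, we conclude that
\[
 (\lambda(x)-1)^l[z]=0 .
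\]
Consequently, $j\mapsto\lambda(x)^j[z]$ is a polynomial function of $j\geq0$
with values in a finite dimensional subspace. It is bounded, by C1, and hence
constant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmE} and~\ref{thmA}]
The terms of the upper central series of $G$ are closed and connected. Applying
Lemma~\ref{lemstep} to each of them in turn, we find that $\lambda(G)$ acts
trivially on $\Hb_k(G)$.

Let $z$ be a cycle with $\av z=\partial_0y$. Choose $\psi\in\W$ with
$\int\psi=1$. Then $z'=z-\partial(\psi\otimes y)$ represents $[z]$, and all its
coefficients have integral zero. By Lemma~\ref{lemreiter}\,i) with $N=G$, the
cycles $\lambda(\phi_i)z'$ tend to zero. They all represent $[z]$, so $[z]=0$.
This proves Theorem~\ref{thmE}. Theorem~\ref{thmA} follows by
Lemma~\ref{lemlattice}.
\end{proof}

\section{Classes which annihilate all averages}\label{secvan}

We have reduced the computation of $\Hb_k(G)$ to that of the subspace $\A_k(G)$
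of $H_k(\g_\C)$. Here we bound this subspace from above.

\subsection{Products with classes of degree one}

\begin{lemma}\label{lemflex}
Let $\pi=(\pi_1,\dots,\pi_q):G\to\R^q$ be a continuous surjective homomorphism,
$q\ge1$. Let $\omega$ be a closed left-invariant $k$-form such that
$d\pi_j\wedge\omega=0$ for all $j$. Then $\omega$ annihilates $\A_k(G)$.
\end{lemma}

\begin{proof}
Let $z$ be a cycle, and let $\chi\in C_c^\infty(\R^q)$. The form
$\alpha=(\chi\circ\pi)\,\omega$ is bounded and closed. By Theorem~\ref{thmE}
and C4, the number $\langle\lambda(x)z,\alpha\rangle$ does not depend on $x$.
By dominated convergence, it tends to zero as $\pi(x)\to\infty$. Hence
$\langle z,\alpha\rangle=0$. Letting $\chi$ tend boundedly to $1$, we get
$\langle z,\omega\rangle=0$.
\end{proof}

Let $\h$ be a complex nilpotent Lie algebra. For $\xi\in H^1(\h)$, the operator
$\iota_\xi$ acts on $H_*(\h)$. We define
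\[
 P_k(\h):=\{\,e\in H_k(\h)\mid \iota_\xi e=0
 \text{ for all }\xi\in H^1(\h)\,\}.
\]
This is the dual of the space $Q^k(\h)$ in \eqref{Qdef}. Note that
$P_0(\h)=\C$ and $P_1(\h)=0$. The K\"unneth formula gives
\begin{equation}\label{kunneth}
 P_k(\h\oplus\h')=\bigoplus_{p+q=k}P_p(\h)\otimes P_q(\h').
\end{equation}

\begin{corollary}\label{corupper}
We have $\A_k(G)\subset P_k(\g_\C)$.
\end{corollary}

\begin{proof}
The space $H^1(\g_\C)$ is spanned by the forms $d\pi$, where $\pi:G\to\R$ is a
non-zero homomorphism. For every closed invariant form $\sigma$,
Lemma~\ref{lemflex} applies to $d\pi\wedge\sigma$.
\end{proof}

\subsection{Classes of lowest weight}

Suppose that $\g=\bigoplus_{i>0}\g_i$ is graded, and let $\delta_r$ be the
associated dilations of $G$. An invariant form has weight $v$ if $\delta_r^*$
multiplies it by $r^v$. An arbitrary form decomposes pointwise as
$\alpha=\sum_v\alpha_v$. The operator $d_0$, applied pointwise, preserves
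weights, and $d-d_0$ raises them strictly.

\begin{proof}[Proof of Proposition~\ref{proplow}]
Let $\omega$ be a closed invariant $k$-form of weight $w$. Call a form
\emph{admissible} if it is the differential of a smooth compactly supported
form and agrees with $\omega$ near the identity. Since $k\geq1$ and $G$ is
contractible, $\omega$ has a primitive. Cutting this primitive off produces an
admissible form $\alpha$.

Suppose that the lowest weight $v$ in $\alpha$ is less than $w$. Then
$\alpha_v$ vanishes near the identity, and $d\alpha=0$ implies
$d_0\alpha_v=0$. There is no cohomology of degree $k$ and weight $v$. We may
therefore choose a linear map $s$, from the closed invariant $k$-forms of
weight $v$ to the invariant $(k-1)$-forms of weight $v$, with
$d_0s=\mathrm{id}$. The form $\alpha-d(s\alpha_v)$ is admissible, and all its
weights exceed $v$. After finitely many steps, we reach an admissible form
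$\alpha$ all of whose weights are at least $w$.

For $r\geq1$, the forms $r^w\delta_{1/r}^*\alpha$ are admissible and uniformly
bounded. They converge pointwise to $\omega$ as $r\to\infty$. Each of them
annihilates every cycle, and by dominated convergence so does $\omega$. The
last assertion of the proposition follows from Theorem~\ref{thmE}.
\end{proof}

For abelian groups and for real Heisenberg groups, each $H^k(\g_\C)$ has a
single weight. So Proposition~\ref{proplow} includes the vanishing of averages
proved in \cite{PT}.

\section{Cycles from the heat kernel}\label{secheat}

An element $\Psi=\sum_iD_i\otimes e_i$ of $U\otimes\Lambda^k\g_\C$ defines a
continuous map
\[
 \W\to C_k,\qquad \Psi f=\sum_iD_if\otimes e_i .
\]
The following criterion applies to any simply connected nilpotent Lie group.

\begin{proposition}\label{propheat}
Let $\Delta$ be a sub-Laplacian on $G$, and let $e\in\Lambda^k\g_\C$ satisfy
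$\partial_0e=0$. Suppose that there is $\Psi\in I^3\otimes\Lambda^k\g_\C$ such
that
\begin{equation}\label{identity}
 \partial\big(\Delta f\otimes e+\Psi f\big)=0\qquad\text{for all }f\in\W .
\end{equation}
Then
\begin{equation}\label{cycle}
 z:=p_1\otimes e-\int_1^\infty\Psi p_t\,dt
\end{equation}
is a cycle in $C_k$ with $\av z=e$.
\end{proposition}

\begin{proof}
Since $I^3$ is an ideal, HK shows that every defining seminorm of $\Psi p_t$ is
$O(t^{-3/2})$ for $t\geq1$. Hence the integral converges in $C_k$. Each
$\Psi p_t$ has average zero, so $\av z=e$.

Insert $f=p_t$ in \eqref{identity} and integrate over $1\le t\le\tau$. By the
heat equation and \eqref{bdry}, we obtain
\[
 \partial\Big(p_1\otimes e-\int_1^\tau\Psi p_t\,dt\Big)
 =\partial(p_\tau\otimes e)
 =-\sum_iX_ip_\tau\otimes\iota_{\xi^i}e .
\]
By HK, the right hand side tends to zero as $\tau\to\infty$. Thus
$\partial z=0$.
\end{proof}

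\section{Complex nilpotent groups}\label{seccomplex}

Let now $G$ be a simply connected complex nilpotent Lie group. We keep the
notation $\g$ for its real Lie algebra and write $J$ for the complex structure.
There is a decomposition into commuting ideals
\[
 \g_\C=\h\oplus\overline\h,\qquad \h=\{\,X-iJX\mid X\in\g\,\},
\]
and $\h$ is isomorphic to the complex Lie algebra of $G$.

Choose a basis $Z_1,\dots,Z_d$ of $\h$ such that $Z_{s+1},\dots,Z_d$ is a basis
of $[\h,\h]$. Let $\zeta^1,\dots,\zeta^d$ be the dual basis, extended by zero
on $\overline\h$, and abbreviate $\iota_j=\iota_{\zeta^j}$. Then
$\zeta^1,\dots,\zeta^s$ is a basis of $H^1(\h)$.

Write $Z_j=X_j-iY_j$, with $Y_j=JX_j$. The vectors $X_j,Y_j$ with $j\le s$ span
$\g$ modulo $[\g,\g]$, so they generate $\g$. Since $[X_j,Y_j]=0$, the
corresponding sub-Laplacian is
\begin{equation}\label{lap}
 \Delta=\sum_{j\le s}(X_j^2+Y_j^2)=\sum_{j\le s}\overline Z_jZ_j .
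\end{equation}

\subsection{The algebraic identity}

Let $e\in\Lambda^k\h$ be a $\partial_0$-cycle whose class lies in $P_k(\h)$.
Then there are $y_1,\dots,y_s\in\Lambda^k\h$ with $\iota_je=\partial_0y_j$. For
$f\in\W$, we define
\begin{align*}
 Ef&:=f\otimes e+\sum_{j\le s}Z_jf\otimes y_j,\\
 Bf&:=-\sum_{j>s}Z_jf\otimes\iota_je
      -\sum_{j\le s}\sum_{l\le d}Z_lZ_jf\otimes\iota_ly_j,\\
 \Psi f&:=\sum_{j\le s}Z_j\Delta f\otimes y_j
      +\sum_{j\le s}\overline Z_j\wedge B(Z_jf).
\end{align*}

\begin{lemma}\label{lemE}
The following hold:
\begin{itemize}
\item[i)] $\partial Ef=Bf$ for all $f\in\W$.
\item[ii)] The coefficients of $B$ lie in $I^2$, and those of $\Psi$ lie in
$I^3$.
\item[iii)] For all $f\in\W$,
\[
 \Delta f\otimes e+\Psi f
 =-\partial\Big(\sum_{j\le s}\overline Z_j\wedge E(Z_jf)\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Contraction with $\overline\zeta{}^j$ vanishes on $\Lambda\h$. Hence
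\eqref{bdry} gives
\begin{align*}
 \partial(f\otimes e)&=-\sum_{j\le d}Z_jf\otimes\iota_je,\\
 \partial(Z_jf\otimes y_j)
 &=Z_jf\otimes\iota_je-\sum_{l\le d}Z_lZ_jf\otimes\iota_ly_j\qquad(j\le s).
\end{align*}
Adding these equations proves i).

For $j>s$, the vector $Z_j$ is a sum of commutators and so lies in $I^2$. This
implies ii).

The operator $\ad\overline Z_j$ vanishes on $\Lambda\h$, and the vector field
$\overline Z_j$ commutes with every $Z_l$. Therefore \eqref{cartan} and i) give
\[
 -\partial\big(\overline Z_j\wedge E(Z_jf)\big)
 =E(\overline Z_jZ_jf)+\overline Z_j\wedge B(Z_jf).
\]
Summing over $j\le s$ and using \eqref{lap}, we obtain iii).
\end{proof}

\subsection{The space of averages}

\begin{proposition}\label{propcomplex}
For $k\ge1$, we have
\[
 P_k(\h)\oplus P_k(\overline\h)\ \subset\ \A_k(G)\ \subset\
 \bigoplus_{p+q=k}P_p(\h)\otimes P_q(\overline\h).
\]
\end{proposition}

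\begin{proof}
By Lemma~\ref{lemE}, Proposition~\ref{propheat} applies to every cycle
$e\in\Lambda^k\h$ whose class lies in $P_k(\h)$. Thus
$P_k(\h)\subset\A_k(G)$. The space $\A_k(G)$ is stable under complex
conjugation, which gives the first inclusion. The second one follows from
Corollary~\ref{corupper} and \eqref{kunneth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lemlattice} and Theorem~\ref{thmE}, the space $\Hb_k(\Gamma)$ is
isomorphic to $\A_k(G)$. The left hand side in Proposition~\ref{propcomplex}
has dimension $2\dim Q^k(\h)$. Since $P_1(\h)=P_1(\overline\h)=0$, it coincides
with the right hand side for $k\le3$.
\end{proof}

\section{Computations and consequences}

\subsection{Complex Heisenberg groups}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The dual of $\h$ has a basis $\zeta^1,\dots,\zeta^{2m},\theta$, with
\[
 d_0\zeta^j=0,\qquad d_0\theta=\Omega:=\sum_{j\le m}\zeta^j\wedge\zeta^{m+j}.
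\]
Let $\Lambda^*$ be the exterior algebra generated by the $\zeta^j$. The
Lefschetz decomposition of $\Lambda^*$ gives the well known description
\[
 H^k(\h)=
 \begin{cases}
  \Lambda^k/\,\Omega\wedge\Lambda^{k-2}, & 0\le k\le m,\\
  \theta\wedge\{\sigma\in\Lambda^{k-1}\mid\Omega\wedge\sigma=0\},
     & m+1\le k\le2m+1.
 \end{cases}
\]
Each of these spaces is an irreducible module for $\Sp(2m,\C)$, which acts on
$G$ by automorphisms. Put
\[
 \eta:=\theta\wedge\zeta^1\wedge\dots\wedge\zeta^m .
\]

We first determine $Q^k(\h)$. It is clearly zero for $1\le k\le m$. For
$m+1<k\leq 2m+1$, the form $\eta\wedge\zeta^{m+1}\wedge\dots\wedge\zeta^{k-1}$
represents a non-zero element of the submodule $H^1(\h)\cdot H^{k-1}(\h)$. By
irreducibility, $Q^k(\h)=0$ in this range as well. Every element of
$\Lambda^{m+1}$ is $d_0$-exact, so that $H^1(\h)\cdot H^m(\h)=0$. Hence
$Q^{m+1}(\h)=H^{m+1}(\h)$, which has dimension
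$\binom{2m}{m}-\binom{2m}{m-2}$.

Proposition~\ref{propcomplex} now gives the assertion in all degrees except
$2m+2$. In that degree, it remains to show that the space
\[
 V:=H^{m+1}(\h)\otimes H^{m+1}(\overline\h)
\]
annihilates $\A_{2m+2}(G)$. The elements of $V$ which do so form a complex
subspace invariant under $\Sp(2m,\C)$. The complexification of the real Lie
algebra of this group is $\mathfrak{sp}(2m,\C)\oplus\mathfrak{sp}(2m,\C)$, with
one summand acting on each tensor factor. Hence $V$ is irreducible, and it
suffices to find one non-zero element of this subspace.

Let $\pi:G\to\C^m=\R^{2m}$ be the homomorphism with differential
$(\zeta^1,\dots,\zeta^m)$. The wedge product of $\eta\wedge\overline\eta$ with
$\zeta^j$ or $\overline\zeta{}^j$ is zero for all $j\le m$. By
Lemma~\ref{lemflex}, the class of $\eta\wedge\overline\eta$ annihilates
$\A_{2m+2}(G)$.
\end{proof}

For $m=1$ the cycle \eqref{cycle} is easily written out. Take
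$Z_3=[Z_1,Z_2]$ and $e=Z_1\wedge Z_3$. Since $\partial_0(Z_1\wedge Z_2)=-Z_3$,
we may choose $y_1=-Z_1\wedge Z_2$ and $y_2=0$. Then
\[
 Bf=(Z_3-Z_2Z_1)f\otimes Z_1+Z_1^2f\otimes Z_2,
\]
and
\begin{equation}\label{iwasawa}
 z=p_1\otimes Z_1\wedge Z_3+\int_1^\infty
 \Big(Z_1\Delta p_t\otimes Z_1\wedge Z_2
      -\sum_{j=1}^2\overline Z_j\wedge B(Z_jp_t)\Big)\,dt .
\end{equation}
This is an integrable $2$-cycle on $\UT_3(\C)$ whose pairing with the closed
invariant form $\zeta^1\wedge\zeta^3$ equals $1$.

\subsection{Unitriangular groups over number rings}

\begin{lemma}\label{lemproduct}
For simply connected nilpotent Lie groups $G_1$ and $G_2$, we have
$\A_2(G_1\times G_2)=\A_2(G_1)\oplus\A_2(G_2)$.
\end{lemma}

\begin{proof}
Let $\g_1,\g_2$ be the Lie algebras. By Corollary~\ref{corupper} and
\eqref{kunneth}, the left hand side is contained in
$H_2(\g_{1,\C})\oplus H_2(\g_{2,\C})$.

Integrating the coefficients over $G_2$ and projecting onto $\Lambda\g_{1,\C}$
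is a chain map, by \eqref{bdry}. It is compatible with averages. Hence the
first component of an average lies in $\A_2(G_1)$. Conversely, multiply a cycle
on $G_1$ by a smooth compactly supported probability density on $G_2$. By
\eqref{bdry}, the result is a cycle on $G_1\times G_2$ with the same average.
The same arguments apply to the second factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The group $\UT_n(\mathcal O_K)$ is a lattice in
$\UT_n(\R)^{r_1}\times\UT_n(\C)^{r_2}$, where $r_1$ is the number of real
places of $K$. By Lemma~\ref{lemlattice}, Theorem~\ref{thmE} and
Lemma~\ref{lemproduct}, it suffices to show that $\A_2(\UT_n(\R))=0$ and
$\dim\A_2(\UT_n(\C))=4(n-2)$.

Let $\h$ be the Lie algebra of strictly upper triangular complex matrices. Let
$\xi_j$ and $\eta_j$ be the coordinate forms at the positions $(j,j+1)$ and
$(j,j+2)$. By Kostant's theorem \cite{Kostant}, a basis of $H^2(\h)$ is given
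by the forms
\[
 \xi_j\wedge\xi_l\quad(l\ge j+2),\qquad
 \xi_j\wedge\eta_j,\quad\xi_{j+1}\wedge\eta_j\quad(1\le j\le n-2).
\]
The forms of the first kind span $H^1(\h)\cdot H^1(\h)$. Thus
$\dim Q^2(\h)=2(n-2)$, and Proposition~\ref{propcomplex} settles the complex
case.

On $\UT_n(\R)$, each $\xi_j$ is the differential of a homomorphism onto $\R$.
Every form in the above basis is divisible by some $\xi_j$. By
Lemma~\ref{lemflex}, all of them annihilate $\A_2(\UT_n(\R))$.
\end{proof}

\subsection{Approximation of closed forms}

\begin{proof}[Proof of Corollary~\ref{corforms}]
Let $\mathcal Z$ be the space of $c\in L^1(G)\otimes\Lambda^k\g_\C$ with
$\partial c=0$ in the sense of distributions. It corresponds to the space of
closed integrable $(n-k)$-forms. Let $\mathcal B\subset\mathcal Z$ be the
$L^1$-closure of the boundaries of smooth compactly supported chains. Every
bounded closed form annihilates $\mathcal B$. Assertion i) says that
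$\mathcal B$ is exactly the kernel of $\av:\mathcal Z\to H_k(\g_\C)$.

Let $c$ lie in this kernel. For a smooth compactly supported probability
density $\psi$ on $G$, the chain $c_\psi=\int\psi(x)R(x)c\,dx$ is a cycle in
$C_k$. Its average is $\int\psi(x)\Ad x\,(\av c)\,dx$, which is a
$\partial_0$-boundary. By Theorem~\ref{thmE} and the density of compactly
supported chains, $c_\psi\in\mathcal B$. As the support of $\psi$ shrinks to
the identity, $c_\psi$ tends to $c$ in $L^1$. This proves i).

A bounded closed $k$-form $\alpha$ defines a linear functional on
$\mathcal Z/\mathcal B$. By i), this space embeds into $H_k(\g_\C)$. Hence
there is a closed invariant form $\omega$ such that $\alpha-\omega$ annihilates
$\mathcal Z$. By definition, $\mathcal Z$ is the annihilator in $L^1$ of the
differentials of smooth compactly supported forms. Thus ii) follows from the
bipolar theorem.

For iii), take the $4$-form which corresponds to the cycle \eqref{iwasawa}. It
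has a non-zero average against $\zeta^1\wedge\zeta^3$. This invariant form is
exact, because $\UT_3(\C)$ is contractible. It therefore annihilates all
compactly supported closed $4$-forms. Being bounded, it also annihilates their
$L^1$-limits.
\end{proof}

\end{document}
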